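\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ln}{\mathcal{L}}

\begin{document}
\title[Nodal length of individual eigenfunctions]{On the nodal length of individual Laplace eigenfunctions on the square, near and far from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nodal length of individual, rather than random, Laplace eigenfunctions on the square, along a density one sequence of energy levels. We prove that the nodal set of every eigenfunction equidistributes, up to the boundary, at all scales slightly above the Planck scale, with an error smaller than any negative power of the multiplicity. When the Fourier coefficients are spread out, the nodal length has a two-term expansion which depends only on their moduli, and not on the boundary conditions. The boundary acts instead in a thin layer, where single Dirichlet and Neumann eigenfunctions exhibit the logarithmic nodal deficiency predicted by Berry. As a consequence, we find the variance and the limit law of the nodal length of boundary adapted Arithmetic Random Waves. The proofs rest on a study of sums of very many lattice points on a circle.
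\end{abstract}

\section{Introduction}
\subsection{Nodal lines in the presence of a boundary}
Let $\Omega\subset\R^2$ be a bounded domain, and let $f$ be a real solution of $\Delta f+\lambda^2f=0$ in $\Omega$ with Dirichlet or Neumann boundary conditions. We write $\Ln(f,B)$ for the length of $f^{-1}(0)\cap B$. When the boundary is analytic, $\Ln(f,\Omega)$ has order $\lambda$ by the work of Donnelly and Fefferman \cite{DF}.

Berry's random wave model \cite{B1} makes the finer prediction $\Ln(f,B)\sim\lambda|B|/(2\sqrt2)$ for generic eigenfunctions. In \cite{B2}, Berry adapted the model to a straight boundary. He found that the layer of depth $Y/\lambda$ should contain, per unit length of boundary, a nodal length
\begin{equation}\label{berry}
\frac{1}{2\sqrt2}\left(Y-\frac{\log Y}{32\pi}+O(1)\right),
\end{equation}
for either boundary condition. The logarithmic term is the \emph{nodal deficiency}.

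These predictions concern single eigenfunctions. The rigorous results on the effect of the boundary, however, concern expectations over Gaussian ensembles. Cammarota, Marinucci and Wigman \cite{CMW} confirmed the logarithmic term on the hemisphere. On the square, Cammarota, Klurman and Wigman \cite{CKW} found a correction of a different size, and Klurman and Sartori \cite{KS} showed that it is the same in all small boxes, whether or not they meet the boundary. For deterministic eigenfunctions, the closest result is due to Sartori \cite{S}. He obtained the leading term of the nodal length on the torus, under a flatness assumption on the Fourier coefficients, using Bourgain's de-randomisation \cite{Bo,BW}.

In this paper we remove the randomness from the results on the square. We identify the source of the correction found in \cite{CKW}, and we prove \eqref{berry} for individual eigenfunctions.

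\subsection{Eigenfunctions of $[0,1]^2$}
Let $S$ be the set of positive integers which are sums of two squares. For $n\in S$, put
\[
\E_n=\{\xi\in\Z^2:|\xi|^2=n\},\qquad N=|\E_n|,\qquad \lambda=\pi\sqrt n .
\]
We identify $\Z^2$ with $\Z[i]$, and write $\omega_\xi=\xi/\sqrt n=e^{i\theta_\xi}$. An \emph{eigenfunction of level $n$} is a function on $\T^2=\R^2/(2\Z)^2$ of the form
\[
f(x)=\sum_{\xi\in\E_n}a_\xi e^{i\pi\xi\cdot x},\qquad a_{-\xi}=\overline{a_\xi},\qquad \sum_\xi|a_\xi|^2=1 .
\]
After reflection and normalisation, every non-constant Dirichlet or Neumann eigenfunction of $[0,1]^2$ has this form. The global nodal density of $f$ is $\rho(f)=\Ln(f,\T^2)/(4\lambda)$.

Boundary adapted Arithmetic Random Waves are the random Dirichlet eigenfunctions
\begin{equation}\label{barw}
f_n(x)=\sum_{\xi\in\E_n,\ \xi_1,\xi_2>0}g_\xi\sin(\pi\xi_1x_1)\sin(\pi\xi_2x_2),
\end{equation}
where the $g_\xi$ are independent standard Gaussians. Let $\hat\nu_n(4)=N^{-1}\sum_\xi\cos4\theta_\xi$. By \cite{CKW}, along a density one sequence,
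\begin{equation}\label{ckw}
\Ex\,\Ln(f_n,[0,1]^2)=\frac{\lambda}{2\sqrt2}\left(1-\frac{1+4\hat\nu_n(4)}{16N}+o\Big(\frac1N\Big)\right).
\end{equation}
The main theorem of \cite{KS} is the corresponding formula\footnote{It is printed there with $\hat\nu_n(4)$ in place of $4\hat\nu_n(4)$. This makes no difference along our sequence, on which $\hat\nu_n(4)\to0$.} in boxes of side at least $n^{-1/2+\varepsilon}$.

All our results hold for $n$ in a single subsequence $S'\subset S$ of density one, with absolute implied constants. We set
\[
s_n=n^{-1/2}\exp\big((\log n)^{5/6}\big),
\]
and call an axis-parallel rectangle \emph{admissible} if both of its sides lie in $[s_n,1]$. Its position is arbitrary, so it may touch the boundary of the square. Our first result makes no assumption on the coefficients.

\begin{thm}\label{thm:equi}
For every $n\in S'$, every eigenfunction $f$ of level $n$ and every admissible rectangle $B$,
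\[
\Ln(f,B)=\lambda|B|\Big(\rho(f)+O\big(\exp(-(\log n)^{1/200})\big)\Big).
\]
\end{thm}

Since $N\le\log n$ on $S'$, the error is smaller than any power of $1/N$. Thus the independence of position found in \cite{KS} holds for each eigenfunction separately, and to all orders in $1/N$.

Some levels have to be excluded. For $\xi=(a,a+1)$ and $\xi'=(a+1,a)$ with $a$ large, consider the sum of the three cosines with frequencies $\xi,\xi',i\xi$. It resembles a single plane wave near $x_1-x_2=1$ and a checkerboard near $x_1-x_2=2/3$, and these patterns have different nodal densities.

Next we evaluate $\rho(f)$. Put $w_\xi=|a_\xi|^2$ and
\[
w(f)=\max_\xi w_\xi,\qquad \kappa(f)=\sum_\xi w_\xi^2,\qquad \alpha(f)=\Big|\sum_\xi w_\xi e^{2i\theta_\xi}\Big| .
\]
The quantity $\kappa$ measures the concentration of the coefficients, and $\alpha$ measures their anisotropy.

\begin{thm}\label{thm:two}
For every $n\in S'$, every eigenfunction $f$ of level $n$ and every admissible rectangle $B$,
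\[
\Ln(f,B)=\frac{\lambda|B|}{2\sqrt2}\left(1+\frac{\kappa(f)-\alpha(f)^2}{16}+O\Big(\alpha(f)^4+\alpha(f)\kappa(f)+w(f)^2(\log N)^{20}\Big)\right).
\]
\end{thm}

Neither the phases of the coefficients nor the boundary conditions enter this formula. For example, if all the $|a_\xi|$ are equal, then the bracket is
\[
1+\frac1{16N}+O\big(N^{-2}(\log N)^{20}\big).
\]
Hence, for \emph{every} choice of signs $g_\xi=\pm1$ in \eqref{barw}, we obtain a Dirichlet eigenfunction with a nodal surplus. The deficiency in \eqref{ckw} comes from the law of the moduli of the coefficients, as the following consequence shows.

\begin{cor}\label{cor:barw}
Let $f_n$ be as in \eqref{barw}, and let $n\to\infty$ in $S'$. There are random variables $W_n$, converging in law and with all moments to $3-4Z^2$ with $Z$ standard Gaussian, such that
\[
\sup_{B\ \mathrm{admissible}}\left|\frac{2\sqrt2}{\lambda|B|}\Ln(f_n,B)-1-\frac{W_n}{16N}\right|
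\]
has $L^q$ norm $o(1/N)$ for every $q<\infty$. In particular,
\[
\Var\Ln(f_n,B)\sim\frac{\lambda^2|B|^2}{64N^2},
\]
and the nodal lengths in any two admissible rectangles are asymptotically fully correlated.
\end{cor}

Taking expectations recovers the density one statements of \cite{CKW,KS}. The order $\lambda/N$ of the fluctuations was anticipated in \cite{CKW}. The analogous results without boundary are due to Krishnapur, Kurlberg and Wigman \cite{KKW}, to Marinucci, Peccati, Rossi and Wigman \cite{MPRW} and, in small balls, to Benatar, Marinucci and Wigman \cite{BMW}. The random counterpart of $\alpha(f)^2$ appears in \cite{MPRW}, in the fourth Wiener chaos.

The boundary does have an effect, but at depths far smaller than $s_n$. Define the angular discrepancy
\[
D(f)=\sup_{\mathcal J}\Big|\sum_{\omega_\xi\in\mathcal J}w_\xi-\frac{|\mathcal J|}{2\pi}\Big|,
\]
where $\mathcal J$ runs over the closed arcs of the unit circle.

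\begin{thm}\label{thm:layer}
Let $f$ be a Dirichlet or Neumann eigenfunction of $[0,1]^2$ of level $n\in S'$, with $D(f)\le(\log\log n)^{-11}$. For all $2\le Y\le D(f)^{-1/2}$ and all intervals $I\subset[0,1]$ with $|I|\ge s_n$,
\[
\Ln\big(f,\ I\times[1/\lambda,Y/\lambda]\big)=\frac{|I|}{2\sqrt2}\left(Y-\frac{\log Y}{32\pi}+O(1)\right).
\]
\end{thm}

By a theorem of Erd\H os and Hall \cite{EH}, for almost all $n\in S$ we have $D(f)\le(\log n)^{-1/5}$ whenever the $|a_\xi|$ are all equal. We include this property in the definition of $S'$; it implies $\hat\nu_n(4)\to0$. So Berry's law \eqref{berry} holds for $2\le Y\le(\log n)^{1/10}$, for every choice of signs $g_\xi=\pm1$ in \eqref{barw}. To our knowledge, these are the first deterministic eigenfunctions for which it has been established.

\subsection{Long sums of lattice points}
Given $n\in S$, let $X$ be the power of two with $X/2<n\le X$. Throughout the paper,
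\[
\ell=\log X,\quad K=\log\ell,\quad L_1=\exp(\ell^{0.41}),\quad L_2=\exp(K^2),\quad R=\exp(\ell^{0.83}).
\]
In a sum of points of $\E_n$, repetitions are allowed. The arithmetic input is the following.

\begin{thm}\label{thm:sums}
The following statements hold for all $n$ in a density one subsequence of $S$.
\begin{enumerate}
\item We have $\ell^{1/3}\le N\le\ell^{2/5}$, the integer $n$ is not a square, and distinct points of $\E_n$ are at distance at least $\sqrt n/\ell^2$.
\item Each coordinate of a sum of at most $L_1$ points of $\E_n$ is either zero or at least $\sqrt n/R$ in absolute value.
\item The set $\E_n$ splits into \emph{blocks}, each invariant under $\xi\mapsto-\xi$ and of size at most $K^2$, such that a sum of at most $L_2$ points vanishes only if its part in every block vanishes.
\item There is a set $\E_n^+=-\E_n^+$ containing exactly one point of each pair $\{\xi,\bar\xi\}\subset\E_n$, such that a sum of at most $L_2$ points of $\E_n^+$ vanishes whenever its first coordinate does.
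\end{enumerate}
\end{thm}

Part (1) is essentially known; see \cite{GW} for finer results on close pairs. For sums of a \emph{fixed} number of points, part (2) with $n^\varepsilon$ in place of $R$ is due to \cite{KS}, following \cite{BMW,CKW}. As in those papers we use an induction over prime factors, which goes back to Bombieri and Bourgain \cite{BB}. The new feature is the length of the sums, which exceeds every power of $N$. This allows a method of moments to see terms of size $1/N$, and to treat arbitrary coefficients.

The blocks cannot be taken to be the pairs $\{\pm\xi\}$. Indeed, if $5\mid n$, then $\xi=(2+i)\eta$ and $\xi'=(2-i)\eta$, with $\eta\in\E_{n/5}$, satisfy the six-term relation $(2-i)\xi=(2+i)\xi'$. The recent work of Xie and Zhang \cite{XZ} gives the sharp count of six-term relations for every $n$. We need much longer sums, and we make no claim outside $S'$.

\subsection{Notation}
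We use $A\ll B$ and $A=O(B)$ interchangeably, and $c,C$ denote positive absolute constants. A set $S'\subset S$ has density one if it contains all but $o(|S\cap[1,X]|)$ elements of $S\cap[1,X]$. We always assume that $n$ is large. We put $r(m)=|\E_m|$, and we write $n_y$ for the largest divisor of $n$ with no prime factor above $y$. The mean of a periodic function $g$ is $\langle g\rangle$.

\section{Proof of the lattice point results}
\subsection{Number theoretic preliminaries}
We use two classical facts. By Landau's theorem, $|S\cap(X/2,X]|\asymp X/\sqrt\ell$. Moreover, if $g\ge0$ is multiplicative and $g(p^k)\le2(3/2)^k$, then
\begin{equation}\label{mean}
\sum_{n\le X}g(n)\ll\frac{X}{\log X}\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big),
\end{equation}
see \cite[Chapter III.3]{T}. Below, ``almost all'' refers to $n\in S\cap(X/2,X]$.

\begin{lem}\label{lem:anatomy}
Let $z_0=\exp(K^4)$. Almost all $n$ have the following properties.
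\begin{enumerate}
\item[(a)] No prime $p>z_0$ satisfies $p^2\mid n$.
\item[(b)] The integer $n$ has at most $10K$ prime factors, counted with multiplicity.
\item[(c)] We have $r(n_y)\le(\log y)^{2/5}$ for all $y\ge z_0$, and $N\ge\ell^{1/3}$.
\item[(d)] Distinct points of $\E_n$ are at distance at least $H=\sqrt X/\ell^2$.
\end{enumerate}
\end{lem}

\begin{proof}
At most $X/z_0$ integers violate (a). For (b), apply \eqref{mean} to $(3/2)^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors with multiplicity. This leaves $O(X\ell^{1/2-10\log(3/2)})=o(X/\sqrt\ell)$ exceptions.

For (c), apply \eqref{mean} to $g(n)=\mathbf 1_S(n)(r(n_y)/4)^{1/4}$. The average of $r(n_y)^{1/4}$ over $S\cap(X/2,X]$ is then
\[
\ll(\log y)^{(2^{1/4}-1)/2}\le(\log y)^{0.095}.
\]
So $r(n_y)\le\frac12(\log y)^{2/5}$ outside a proportion $O((\log y)^{-0.005})$ of the $n$. We sum this over the values $y=\exp(2^k)\ge z_0$. The total proportion is $o(1)$, and monotonicity in $y$ gives the upper bound for all $y\ge z_0$. The lower bound follows in the same way with $y=X$ and the exponent $-1/100$ in place of $1/4$, because $(1-2^{-1/100})/2>1/300$.

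For (d), suppose $\xi,\xi'\in\E_n$ and $0<|\xi-\xi'|<H$. The vectors $\xi-\xi'$ and $\xi+\xi'$ are orthogonal. Hence $\xi-\xi'=kd$ and $\xi+\xi'=k'id$ with $d\in\Z^2$ primitive, $1\le k\le H/|d|$ and $|k'|\le2\sqrt X/|d|$. The number of such triples $(d,k,k')$ is
\[
\ll H\sqrt X\sum_{0<|d|\le H}|d|^{-2}\ll X/\ell.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sums}}
Let $L\in\{L_1,L_2\}$ and $z=\exp((\log L)^2)$, so that $z\ge z_0$. For $m\in S$, let $\mathcal A(m)$ be the set of sums of at most $L$ points of $\E_m$. Put
\[
T(m)=(L+1)^{r(m)},\qquad \eta(m)=\frac1{LT(m)} .
\]
Then $|\mathcal A(m)|\le T(m)$.

\begin{lem}\label{lem:angle}
Almost all $n$ have the following property. If $p=\varpi\bar\varpi>z$ is a split prime dividing $n$, and $m=n_{p-1}$, then
\begin{equation}\label{angle}
|\Re(\varpi\tau)|\ge\eta(m)|\varpi||\tau|\qquad\text{for all }\tau\in\mathcal A(m).
\end{equation}
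\end{lem}

\begin{proof}
By Lemma \ref{lem:anatomy}(c), it suffices to consider pairs $(m,p)$ with $r(m)\le(\log p)^{2/5}$. Since $\log L\le(\log p)^{1/2}$, such a pair satisfies $T(m)\le(p/2)^{1/4}$.

Fix $m$ and a dyadic range $U<p\le2U$ containing such a prime $p>z$. For a given $\tau\neq0$, the $\varpi$ violating \eqref{angle} lie in a rectangle with sides $O(\eta(m)\sqrt U)$ and $O(\sqrt U)$. There are therefore $O(\eta(m)U+\sqrt U)$ of them. Summing over $\tau$, the sum of $1/p$ over the offending primes in this range is
\[
\ll T(m)\eta(m)+T(m)U^{-1/2}\ll L^{-1}+z^{-1/4}\ll L^{-1}.
\]
Each pair $(m,p)$ accounts for at most $X/(mp)$ values of $n$. Summing over $m\le X$ and over the dyadic ranges gives $O(X\ell^2/L)=o(X/\sqrt\ell)$ exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $n$ satisfy Lemma \ref{lem:anatomy}, and Lemma \ref{lem:angle} for both values of $L$. For either value, (a) and (b) give
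\[
n=m_0p_1\cdots p_k,\qquad m_0=n_z\le z^{10K},\qquad z<p_1<\dots<p_k .
\]
Here $1\le k\le10K$, because $z^{10K}<n$. Each $p_j$ divides $n$ exactly once, so it splits as $p_j=\varpi_j\bar\varpi_j$. In particular $n$ is not a square, and part (1) follows from (c), with $y=X$, and (d).

Put $m_j=m_0p_1\cdots p_j$. The set $\E_{m_j}$ is the disjoint union of $\varpi_j\E_{m_{j-1}}$ and $\bar\varpi_j\E_{m_{j-1}}$. Accordingly, a sum $\sigma$ of at most $L$ points of $\E_{m_j}$ splits as $\sigma=\varpi_j\sigma_1+\bar\varpi_j\sigma_2$, and
\begin{equation}\label{split}
\Re\sigma=\Re\big(\varpi_j(\sigma_1+\bar\sigma_2)\big),\qquad
\Im\sigma=\Re\big(\varpi_j(-i)(\sigma_1-\bar\sigma_2)\big).
\end{equation}
The set $\E_{m_{j-1}}$ is invariant under conjugation and under multiplication by $i$. Hence both $\sigma_1+\bar\sigma_2$ and $-i(\sigma_1-\bar\sigma_2)$ belong to $\mathcal A(m_{j-1})$, and \eqref{angle} applies to them.

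Let $d_j$ be the smallest modulus of a non-zero coordinate of an element of $\mathcal A(m_j)$. Then $d_0\ge1$, and \eqref{split} gives $d_j\ge\eta(m_{j-1})\sqrt{p_j}\,d_{j-1}$. Since $\log(1/\eta(m_{j-1}))\le2N\log L$, we get
\[
\log\frac{\sqrt n}{d_k}\le5K(\log L)^2+20KN\log L .
\]
For $L=L_1$, the right-hand side is at most $\ell^{0.83}$. This proves (2).

Now take $L=L_2$. If $\sigma=0$, then \eqref{split} and \eqref{angle} give $\sigma_1\pm\bar\sigma_2=0$, so $\sigma_1=\sigma_2=0$. Iterating from $j=k$ down to $j=1$ proves (3), the blocks being the sets $\gamma\E_{m_0}$ with $\gamma=\prod_j\varpi_j^*$ and $\varpi_j^*\in\{\varpi_j,\bar\varpi_j\}$. Their size is $r(m_0)\le(\log z)^{2/5}\le K^2$.

For (4), take $\E_n^+=\varpi_k\E_{m_{k-1}}$. A sum of at most $L$ of its points equals $\varpi_k\tau$ with $\tau\in\mathcal A(m_{k-1})$. By \eqref{angle}, its real part vanishes only if $\tau=0$.
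\end{proof}

\section{Formula for the nodal length in shrinking sets}
We now let $S'$ be the set of large $n$ satisfying Theorem \ref{thm:sums} and the Erd\H os--Hall bound. Let $f$ be an eigenfunction of level $n\in S'$. We pass to the Planck scale by putting
\[
F(y)=f(y/\lambda)=\sum_\xi a_\xi e^{i\omega_\xi\cdot y},\qquad J=(F,\nabla F),\qquad P=|\nabla F|^2+\tfrac12F^2 .
\]
Then $\Delta F=-F$, and $J$ takes values in the cube $\mathcal C=[-\sqrt N,\sqrt N]^3$. We write $d\Ln_F$ for arc length on $F^{-1}(0)$.

\subsection{The set where $F$ is small}
The first lemma gives crude bounds which hold everywhere. Put $A=\ell^{0.401}$.

\begin{lem}\label{lem:local}
Let $\mathcal D$ be a closed disc of radius one, and let $0<\delta\le e^{-A}$. Then
\[
\max_{\mathcal D}|F|\ge e^{-A},\qquad
\big|\{y\in\mathcal D:|F(y)|\le\delta\}\big|\ll(\delta e^A)^{1/N},\qquad
\|\nabla\log P\|_{L^{3/2}(\mathcal D)}\ll A .
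\]
\end{lem}

\begin{proof}
Let $y_0$ be the centre of $\mathcal D$. The operator $\partial=\partial_1+i\partial_2$ multiplies $e^{i\omega\cdot y}$ by the complex number $i\omega$. Choose $\xi$ with $|a_\xi|\ge N^{-1/2}$. By Theorem \ref{thm:sums}(1),
\[
\Big|\prod_{\xi'\ne\xi}(\partial-i\omega_{\xi'})F(y_0)\Big|=|a_\xi|\prod_{\xi'\neq\xi}|\omega_\xi-\omega_{\xi'}|\ge N^{-1/2}\ell^{-2N}.
\]
The function $e^tF(y)$ is harmonic in $\R^3$. Interior estimates for its derivatives bound the left-hand side by $(CN)^N\max_{\mathcal D}|F|$. Hence $\max_{\mathcal D}|F|\ge e^{-CNK}\ge e^{-A}$. Let $y_*\in\mathcal D$ be a point where the maximum is attained.

For the second bound we use the Tur\'an--Nazarov inequality \cite{N}. It states that, if $g(t)=\sum_{j\le N}c_je^{i\mu_jt}$ with real $\mu_j$, and $E$ is a measurable subset of an interval $I$, then
\[
\sup_I|g|\le(C|I|/|E|)^{N-1}\sup_E|g| .
\]
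So on each segment of length $2$ starting at $y_*$, the set where $|F|\le\delta$ has measure $O((\delta e^A)^{1/N})$. It remains to integrate in polar coordinates about $y_*$.

The third bound rests on an inequality of Dong \cite{D}. Let $\mathring H$ be the trace-free part of the Hessian of $F$. Then $\nabla P=2\mathring H\nabla F$, and therefore
\[
|\nabla P|^2=2|\mathring H|^2|\nabla F|^2,\qquad \Delta P=2|\mathring H|^2-|\nabla F|^2 .
\]
As $|\nabla F|^2\le P$, this gives $\Delta\log P\ge-1$ wherever $P>0$. Thus $u=\log P+|y-y_0|^2/4$ is subharmonic in the plane.

We have $u\le A$ on the disc of radius $4$ about $y_0$, and $u(y_*)\ge-3A$. The sub-mean value inequality at $y_*$ shows that $u$ has $L^1$ norm $O(A)$ on the disc of radius $2$ about $y_0$. So $\Delta u$ has mass $O(A)$ on the disc of radius $3/2$. On that disc, $u$ is the logarithmic potential of this mass plus a harmonic function of $L^1$ norm $O(A)$. The bound follows because $1/|y|$ is locally in $L^{3/2}$.
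\end{proof}

\subsection{A Kac--Rice formula for one eigenfunction}
Fix a smooth probability density $\phi$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. For $u\in\R$ and $v\in\R^2$, put
\[
\phi_\delta(u)=\delta^{-1}\phi(u/\delta),\qquad G_\delta(u,v)=\phi_\delta(u)|v| .
\]

\begin{prop}\label{prop:KR}
Let $\psi$ be a function on $\R^2$, or on the rescaled torus $\lambda\T^2$, with $0\le\psi\le1$ and $|\nabla\psi|\le4$. Suppose that its support is covered by $M$ discs of radius one, and let $E=\{y\in\operatorname{supp}\psi:|F(y)|\le\delta\}$. Then
\[
\int\psi\,d\Ln_F=\int\psi\,G_\delta(J)\,dy+O\big(AM^{2/3}|E|^{1/3}\big).
\]
\end{prop}

\begin{proof}
Following \cite{D}, consider the vector field $\mathbf e=\nabla F/\sqrt P$. It satisfies
\[
|\mathbf e|\le1,\qquad \dv\mathbf e=-F/\sqrt P-\tfrac12\mathbf e\cdot\nabla\log P .
\]
The zeros of $P$ are the singular points of the nodal set, and they are isolated. At all other points of the nodal set, $\mathbf e$ is the unit normal pointing into $\{F>0\}$. Let $\Phi_\delta(u)=\int_{-\infty}^u\phi_\delta$. We apply the divergence theorem outside small discs around the zeros of $P$, and let their radii tend to zero. This gives
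\[
\int\psi\,d\Ln_F=-\int_{F>0}\dv(\psi\mathbf e),\qquad
\int\psi\,\phi_\delta(F)\,\nabla F\cdot\mathbf e=-\int\Phi_\delta(F)\dv(\psi\mathbf e).
\]
Now $\Phi_\delta(F)=\mathbf 1_{F>0}$ where $|F|>\delta$. Moreover $0\le|\nabla F|-\nabla F\cdot\mathbf e\le|F|$, and $|F|\phi_\delta(F)\ll\mathbf 1_{|F|\le\delta}$. Hence the error in the proposition is
\[
\ll\int_E(1+|\nabla\log P|).
\]
We conclude by H\"older's inequality and Lemma \ref{lem:local}.
\end{proof}

\subsection{From small sets to the whole torus}
We recall Jackson's theorem. A function with Lipschitz constant $\Lambda$ on a cube of side $b$ in $\R^3$ can be approximated uniformly, to within $O(b\Lambda/L)$, by a polynomial of total degree at most $L$.

\begin{lem}\label{lem:transfer}
Let $G:\mathcal C\to\R$ have supremum norm and Lipschitz constant at most $L_1^{1/2}$. For every compactly supported Lipschitz function $\psi$ on $\R^2$,
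\[
\int\psi\,G(J)=\langle G(J)\rangle\int\psi+O\big(L_1^{-1/3}\|\psi\|_1+R^2\|\nabla\psi\|_1\big).
\]
The same holds on each horizontal line, with $\psi$ a function of $y_1$, and with the integrals and the mean taken along that line.
\end{lem}

\begin{proof}
Choose a polynomial $Q$ of degree at most $L_1$ with $|Q-G|\le L_1^{-1/3}$ on $\mathcal C$. It suffices to treat $g=Q(J)$, which is bounded by $R$. This is a trigonometric polynomial, whose frequencies are sums of at most $L_1$ of the $\omega_\xi$. By Theorem \ref{thm:sums}(2), its non-zero frequencies have modulus at least $1/R$. The same is true of its restriction to a horizontal line.

Let $k$ be an even Schwartz function of integral one, whose Fourier transform is supported in the open unit ball. Let $k_R$ be its dilate by $R$, normalised to have integral one. Then $g*k_R=\langle g\rangle$, so
\[
\Big|\int\psi g-\langle g\rangle\int\psi\Big|=\Big|\int(\psi-\psi*k_R)g\Big|\ll R\|\nabla\psi\|_1\sup|g| .\qedhere
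\]
\end{proof}

\section{Proofs of the main theorems}
We first note that
\begin{equation}\label{trivial}
\rho(f)\le1 .
\end{equation}
Indeed, almost every horizontal or vertical circle of $\T^2$ carries at most $2\sqrt n$ zeros of $f$. Since the length of a curve is at most $\int(|dx_1|+|dx_2|)$, we get $\Ln(f,\T^2)\le8\sqrt n$.

\subsection{Proof of Theorem \ref{thm:equi}}
Put $\delta=\exp(-\ell^{0.406})$ and $\varepsilon=\exp(-\ell^{0.005})$. The rectangle $\lambda B$ has area $M=\lambda^2|B|$, and its sides are at least $H_0=\exp((\log n)^{5/6})$. Choose $1$-Lipschitz functions $0\le\psi_-\le\mathbf 1_{\lambda B}\le\psi_+\le1$, which agree except within distance one of the boundary of $\lambda B$. For $\psi=\psi_\pm$ we have
\[
\int\psi=M(1+O(1/H_0)),\qquad \|\nabla\psi\|_1\ll M/H_0 .
\]
Since $N\le\ell^{0.4}$, Lemma \ref{lem:local} gives $|E|\ll M\exp(-\ell^{0.006}/2)$. So the error in Proposition \ref{prop:KR} is $O(\varepsilon M)$. The same argument with $\psi=1$ on $\lambda\T^2$ gives
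\[
\rho(f)=\langle G_\delta(J)\rangle+O(\varepsilon).
\]

The Lipschitz constant and the supremum of $G_\delta$ on $\mathcal C$ are $O(\sqrt N\delta^{-2})$, so Lemma \ref{lem:transfer} applies. As $L_1^{-1/3}+R^2/H_0\ll\varepsilon$, we obtain from \eqref{trivial}
\[
\int\psi_\pm\,d\Ln_F=M\big(\rho(f)+O(\varepsilon)\big).
\]
The length $\Ln(F,\lambda B)=\lambda\Ln(f,B)$ lies between these two integrals, and the theorem follows. \qed

\subsection{Asymptotic expansion of the averages}
The next proposition is an Edgeworth expansion for deterministic sums. For the use of such expansions in counting zeros of random trigonometric polynomials, see \cite{BCP}. We write $\gamma_\Sigma$ for the centred Gaussian density on $\R\times\R^2$ with covariance $\Sigma$.

\begin{prop}\label{prop:edge}
Let $n\in S'$, and let
\[
V(x)=\sum_{\xi\in\E_n}v_\xi e^{i\pi\xi\cdot x},\qquad v_\xi\in\mathbb C^3,\qquad v_{-\xi}=\overline{v_\xi},\qquad |v_\xi|^2\le w\le K^{-10}.
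\]
Suppose that the eigenvalues of $\Sigma=\sum_\xi v_\xi v_\xi^*$ lie in a fixed compact subset of $(0,\infty)$, and put
\[
p=\gamma_\Sigma-\frac18\sum_\xi(v_\xi\cdot\nabla)^2(\overline{v_\xi}\cdot\nabla)^2\gamma_\Sigma .
\]
Let $W=(W_0,W')$ be a random vector in $\R\times\R^2$ with $|W|\le\sum|v_\xi|$. Assume that its moments of order at most $L_2$ equal those of $V(x)$, for $x$ uniform in $\T^2$. Then, for $\ell^{-9}\le\delta\le2\ell^{-9}$, and for $h(v)=1$ or $h(v)=|v|$,
\[
\Ex\big[\phi_\delta(W_0)h(W')\big]=\int_{\R^2}h(v)\,p(0,v)\,dv+O(K^{14}w^2).
\]
\end{prop}

The proof is given in Appendix \ref{app}. From now on we fix $\delta=\ell^{-9}$. The case $h=1$ gives
\begin{equation}\label{smallball}
\mathbb P(|W_0|\le\delta)\ll\delta\,\Ex\,\phi_{2\delta}(W_0)\ll\delta .
\end{equation}

We also need the Gaussian nodal density $\mathcal K(\Sigma)=\int|v|\gamma_\Sigma(0,v)\,dv$, which is a smooth function of the positive definite matrix $\Sigma$. In polar coordinates,
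\begin{equation}\label{polar}
\mathcal K\big(\operatorname{diag}(b_0,b_1,b_2)\big)=\frac1{2\sqrt{b_0}}\int_0^{2\pi}\sqrt{b_1\cos^2\theta+b_2\sin^2\theta}\;\frac{d\theta}{2\pi}.
\end{equation}
In particular, $k(a,s)=2\sqrt2\,\mathcal K(\operatorname{diag}(1+a,\frac12,\frac12+s))$ satisfies
\begin{equation}\label{taylor}
k(a,s)=1+\frac{s-a}2+\frac38a^2-\frac14as-\frac3{16}s^2+O(|a|^3+|s|^3).
\end{equation}

\subsection{Proof of Theorem \ref{thm:two}}
Write $\alpha=\alpha(f)$ and $\kappa=\kappa(f)$. Recall that $w(f)\ge1/N$ and $K/3\le\log N\le K$. By Theorem \ref{thm:equi}, it suffices to evaluate $\rho(f)$. By \eqref{trivial}, the claim is trivial unless $\alpha\le\frac12$ and $2w(f)\le K^{-10}$, so we assume both.

We apply Proposition \ref{prop:edge} with $v_\xi=a_\xi(1,i\omega_\xi)$, where $\omega_\xi$ is viewed as a vector in $\R^2$, and with $W=V(x)=J(\lambda x)$. The covariance is block diagonal, with blocks $1$ and $\sum w_\xi\omega_\xi\omega_\xi^T$. The second block has eigenvalues $(1\pm\alpha)/2$. By \eqref{smallball} and Proposition \ref{prop:KR} with $\psi=1$,
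\[
\rho(f)=\langle G_\delta(J)\rangle+O(A\delta^{1/3}),\qquad A\delta^{1/3}\le N^{-2}.
\]
Hence
\begin{equation}\label{rho}
\rho(f)=\mathcal K(\Sigma)-\frac18\sum_\xi w_\xi^2\int|v|\,\big[(\partial_u^2+\partial_{\omega_\xi}^2)^2\gamma_\Sigma\big](0,v)\,dv+O\big(K^{14}w(f)^2\big),
\end{equation}
where $\partial_\omega=\omega\cdot\nabla_v$. By \eqref{polar},
\[
2\sqrt2\,\mathcal K(\Sigma)=\int_0^{2\pi}\sqrt{1+\alpha\cos2\theta}\;\frac{d\theta}{2\pi}=1-\frac{\alpha^2}{16}+O(\alpha^4).
\]

In the second term of \eqref{rho} we replace $\Sigma$ by $\operatorname{diag}(1,\frac12,\frac12)$, at a cost of $O(\alpha\kappa)$. The integral then no longer depends on $\omega_\xi$. By the heat equation, a second derivative of a Gaussian density in a given direction is twice its derivative with respect to the variance in that direction. So, by \eqref{taylor}, $2\sqrt2$ times the integral equals
\[
4(\partial_a+\partial_s)^2k(0,0)=8\Big(\frac38-\frac14-\frac3{16}\Big)=-\frac12 .
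\]
This term therefore contributes $\kappa/16$ to $2\sqrt2\rho(f)$, as required. \qed

\begin{proof}[Proof of Corollary \ref{cor:barw}]
Since $n$ is not a square, the sum \eqref{barw} has $M=N/4$ terms. Let $\Gamma=\sum g_\xi^2$; here and below, the sums run over the first quadrant. After normalisation,
\[
w(f_n)=\frac{\max g_\xi^2}{4\Gamma},\qquad
\kappa(f_n)=\frac{\sum g_\xi^4}{4\Gamma^2},\qquad
\alpha(f_n)=\frac{|\sum(g_\xi^2-1)\cos2\theta_\xi|}{\Gamma}.
\]
In the last formula we used $\sum\cos2\theta_\xi=0$, which follows by exchanging the two coordinates.

The sum $\sum(g_\xi^2-1)\cos2\theta_\xi$ has variance $M(1+\hat\nu_n(4))\sim M$. By the law of large numbers and the central limit theorem, $N\kappa(f_n)\to3$ and $N\alpha(f_n)^2\to4Z^2$ in law. For fixed $q$, the $L^q$ norm of $M/\Gamma$ is bounded as $M\to\infty$. Standard moment bounds then show that $w(f_n)$, $\kappa(f_n)$ and $\alpha(f_n)$ have $L^q$ norms $O_q(N^{-1}\log N)$, $O_q(N^{-1})$ and $O_q(N^{-1/2})$ respectively.

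So the error in Theorem \ref{thm:two} has $L^q$ norm $O_q(N^{-3/2})$, and we may take $W_n=N(\kappa(f_n)-\alpha(f_n)^2)$. Finally, $\Var(3-4Z^2)=32$.
\end{proof}

Without using $\hat\nu_n(4)\to0$, this computation gives $\Ex W_n=-1-4\hat\nu_n(4)+o(1)$, in agreement with \eqref{ckw}.

\subsection{Proof of Theorem \ref{thm:layer}}
Let $\epsilon=1$ in the Dirichlet case and $\epsilon=-1$ in the Neumann case, so that $a_{\bar\xi}=-\epsilon a_\xi$. Write $D=D(f)$. Since $D\ge w(f)\ge1/N$, we have $Y\le\ell^{1/5}$.

Fix a height $t\in[\frac12,Y+1]$. For $\xi\in\E_n^+$ write $\omega_\xi=(\omega_1,\omega_2)$. Put $\chi(t)=i\sin(\omega_2t)$ if $\epsilon=1$, and $\chi(t)=\cos(\omega_2t)$ if $\epsilon=-1$. Pairing $\xi$ with $\bar\xi$, we find
\[
J(y_1,t)=\sum_{\xi\in\E_n^+}v_\xi e^{i\omega_1y_1},\qquad v_\xi=2a_\xi\big(\chi(t),\,i\omega_1\chi(t),\,\chi'(t)\big).
\]
We set $v_\xi=0$ for $\xi\notin\E_n^+$. Then $v_{-\xi}=\overline{v_\xi}$, and $|v_\xi|^2\le8D\le K^{-10}$. Let $W=J(y_1,t)$, with $y_1$ uniform over a period. By Theorem \ref{thm:sums}(4), $W$ has the same moments up to order $L_2$ as the function $V$ of Proposition \ref{prop:edge}.

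We index the covariance matrix by $0,1,2$. It has $\Sigma_{01}=\Sigma_{12}=0$. The entries $\Sigma_{00}$, $\Sigma_{02}$, $\Sigma_{11}$, $\Sigma_{22}$ are the averages over $\E_n$, with weights $w_\xi$, of
\[
1-\epsilon\cos2\omega_2t,\qquad \epsilon\,\omega_2\sin2\omega_2t,\qquad
\omega_1^2(1-\epsilon\cos2\omega_2t),\qquad \omega_2^2(1+\epsilon\cos2\omega_2t).
\]
As functions on the unit circle, these have total variation $O(Y)$. Summation by parts gives $\Sigma=\Sigma^0(t)+O(DY)$, where $\Sigma^0(t)$ is the corresponding matrix for the uniform measure. In terms of the Bessel functions $\mathsf J_j=\mathsf J_j(2t)$,
\[
\Sigma^0_{00}=1-\epsilon\mathsf J_0,\qquad \Sigma^0_{02}=\epsilon\mathsf J_1,\qquad
\Sigma^0_{11}=\frac12-\frac{\epsilon\mathsf J_1}{2t},\qquad
\Sigma^0_{22}=\frac12+\epsilon\mathsf J_0-\frac{\epsilon\mathsf J_1}{2t}.
\]
This matrix is positive definite for every $t>0$, since $\chi(t)$ and $\chi'(t)$ are not proportional as functions of $\omega$. It tends to $\operatorname{diag}(1,\frac12,\frac12)$ as $t\to\infty$. As $DY\le D^{1/2}=o(1)$, the eigenvalues of $\Sigma$ stay in a fixed compact subset of $(0,\infty)$.

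Proposition \ref{prop:edge} therefore applies, and its fourth-order term is $O(\sum|v_\xi|^4)=O(D)$. We obtain
\begin{equation}\label{line}
\Ex\,G_\delta(W)=\mathcal K(\Sigma^0(t))+O(DY+K^{14}D^2).
\end{equation}

Now let $\psi=\psi_1(y_1)\psi_2(y_2)$, where $\psi_1,\psi_2$ are $2$-Lipschitz with values in $[0,1]$. We take them to be both majorants, or both minorants, of the indicators of $\lambda I$ and $[1,Y]$, equal to these indicators except within $\frac12$ of the endpoints.

On each horizontal line, apply Lemma \ref{lem:transfer} to $\phi_{2\delta}(F)$, with a slightly wider cut-off. Together with \eqref{smallball}, this shows that the set $E$ of Proposition \ref{prop:KR} has measure $O(\delta\lambda|I|Y)$. The error in that proposition is thus $O(A\delta^{1/3}Y\lambda|I|)=O(\lambda|I|)$.

Next apply Lemma \ref{lem:transfer} to $G_\delta$ on each line, insert \eqref{line}, and integrate in $t$. Since $DY^2\le1$ and $K^{14}D^2Y\le K^{14}D^{3/2}\ll1$, we get
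\[
\int\psi\,d\Ln_F=\lambda|I|\left(\int_1^Y\mathcal K(\Sigma^0(t))\,dt+O(1)\right).
\]
This holds for the majorant and for the minorant, so it also holds for $\lambda\Ln(f,I\times[1/\lambda,Y/\lambda])$.

It remains to evaluate the integral, which is Berry's computation \cite{B2}. Conditioning on the vanishing of the first coordinate replaces $\Sigma^0_{22}$ by $\Sigma^0_{22}-(\Sigma^0_{02})^2/\Sigma^0_{00}$. Since $\mathsf J_j=O(t^{-1/2})$, formula \eqref{taylor} with $a=-\epsilon\mathsf J_0$ and $s=\epsilon\mathsf J_0-\mathsf J_1^2$ gives
\[
2\sqrt2\,\mathcal K(\Sigma^0(t))=1+\epsilon\mathsf J_0+\frac7{16}\mathsf J_0^2-\frac12\mathsf J_1^2+O(t^{-3/2}).
\]
By the asymptotics of the Bessel functions,
\[
\int_1^Y\mathsf J_0(2t)\,dt=O(1),\qquad \int_1^Y\mathsf J_j(2t)^2\,dt=\frac{\log Y}{2\pi}+O(1)\quad(j=0,1).
\]
The coefficient of $\log Y$ is therefore $(\frac7{16}-\frac12)\frac1{2\pi}=-\frac1{32\pi}$. \qed

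\appendix
\section{Proof of Proposition \ref{prop:edge}}\label{app}
We begin with an estimate for a single block.

\begin{lem}\label{lem:block}
Let $g(x)=\sum_{\xi\in\E_n}c_\xi e^{i\pi\xi\cdot x}$ be real. Put $\sigma^2=\sum|c_\xi|^2$ and $\varphi=\langle e^{ig}\rangle$. Then
\begin{equation}\label{cramer}
|\varphi|\le\exp\big(-\tfrac1{11}\min(1,\sigma^2)\big).
\end{equation}
If moreover $\|g\|_\infty\le\frac12$, then
\begin{equation}\label{cumulant}
\log\varphi=-\frac{\sigma^2}2-\frac18\sum_\xi|c_\xi|^4+O(\|g\|_\infty^4\sigma^2).
\end{equation}
\end{lem}

\begin{proof}
All points of $\E_n$ are divisible by exactly the same power of $1+i$. So a sum of an odd number of them is non-zero, and the odd moments of $g$ vanish. As observed by Zygmund \cite{Z}, four points of $\E_n$ with sum zero cancel in pairs. Hence
\begin{equation}\label{zyg}
\langle g^4\rangle=3\sigma^4-3\sum_\xi|c_\xi|^4 .
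\end{equation}
Expanding $\log\langle\cos g\rangle$ now gives \eqref{cumulant}.

For \eqref{cramer}, put $\tau^2=\min(1,\sigma^2)$ and $g_h=g(\cdot+h)-g$. The continuous function $h\mapsto\langle g_h^2\rangle$ vanishes at $0$ and has mean $2\sigma^2$. So we may choose $h$ with $\langle g_h^2\rangle=\tau^2$. Applying \eqref{zyg} to $g_h$, we get
\[
\langle1-\cos g_h\rangle\ge\frac{\tau^2}2-\frac{3\tau^4}{24}\ge\frac38\tau^2 .
\]
On the other hand,
\[
\langle1-\cos g_h\rangle=\tfrac12\big\langle|e^{ig(\cdot+h)}-e^{ig}|^2\big\rangle\le2\big\langle|e^{ig}-\varphi|^2\big\rangle=2(1-|\varphi|^2).
\]
Thus $|\varphi|^2\le1-3\tau^2/16$, which implies \eqref{cramer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
We have $\sum|v_\xi|^2\asymp1$. Hence $\sum|v_\xi|\ll\sqrt N$ and $w\gg1/N$, and errors of size $O(1/\ell)$ are acceptable. Note also that $e^{-cK^2}$ is smaller than any power of $1/\ell$. Write $G(u,v)=\phi_\delta(u)h(v)$.

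\emph{Step 1: independent blocks.} Let $V_b$ be the part of $V$ with frequencies in the block $b$ of Theorem \ref{thm:sums}(3). Put $\widetilde V=\sum_bV_b(x_b)$, where the $x_b$ are independent and uniform in $\T^2$.

When we expand a moment of $V$, the surviving tuples of frequencies are those with sum zero. For $\widetilde V$, they are those whose sum over each block is zero. By Theorem \ref{thm:sums}(3), the moments of $W$ and $\widetilde V$ therefore agree up to order $L_2$. Both vectors are $O(\sqrt N)$, so Jackson's theorem gives
\[
\Ex\,G(W)=\Ex\,G(\widetilde V)+O(N\delta^{-2}/L_2)=\Ex\,G(\widetilde V)+O(1/\ell).
\]
Let $\beta=\ell^{-20}$, and let $U=\widetilde V+\beta\mathbf Z$, where $\mathbf Z$ is an independent standard Gaussian vector. Replacing $\widetilde V$ by $U$ costs a further $O(\sqrt N\delta^{-2}\beta)=O(1/\ell)$.

\emph{Step 2: the density of $U$.} For $t\in\R^3$ put $g_b=t\cdot V_b$ and $\sigma_b^2=\langle g_b^2\rangle$. The characteristic function of $\widetilde V$ is $\varphi(t)=\prod_b\langle e^{ig_b}\rangle$. Each block has at most $K^2$ points, so
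\[
\|g_b\|_\infty\le K^2\sqrt w\,|t|,\qquad \sigma_b^2\le K^2w|t|^2,\qquad \sum_b\sigma_b^2=t\cdot\Sigma t\asymp|t|^2 .
\]
Suppose first that $|t|\le K$. Then $\|g_b\|_\infty\le K^{-2}$, and we may sum \eqref{cumulant} over the blocks. Put $q(t)=\frac18\sum_\xi|t\cdot v_\xi|^4$, so that $q(t)\ll w|t|^4$. Both $q(t)$ and the total error $O(K^8w^2|t|^6)$ are $o(1)$, whence
\[
\varphi(t)=e^{-t\cdot\Sigma t/2}\Big(1-q(t)+O\big(K^8w^2(|t|^6+|t|^8)\big)\Big).
\]
Suppose next that $|t|>K$. Then
\[
\sum_b\min(1,\sigma_b^2)\gg\min\big(|t|^2,(K^2w)^{-1}\big)\ge K^2,
\]
so \eqref{cramer} gives $|\varphi(t)|\le e^{-cK^2}$.

The characteristic function of $U$ is $\varphi(t)e^{-\beta^2|t|^2/2}$. Its integral in absolute value over $|t|>K$ is $O(\beta^{-3}e^{-cK^2})=O(1/\ell)$. For $|t|\le K$ we have $e^{-\beta^2|t|^2/2}=1+O(1/\ell)$. The Fourier transform of $p$ is $e^{-t\cdot\Sigma t/2}(1-q(t))$, whose tail beyond $K$ is also negligible. By Fourier inversion, the density $p_U$ of $U$ satisfies
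\begin{equation}\label{density}
\|p_U-p\|_\infty\ll K^8w^2 .
\end{equation}

\emph{Step 3: integration.} The $V_b(x_b)$ are independent and centred, and $\sum_b\|V_b\|_\infty^2\ll K^2$. By Hoeffding's inequality, $\mathbb P(|U|>s)\ll e^{-cs^2/K^2}$. Since $G\ll(1+|v|)/\delta$, the region $|v|>K^2$ contributes $O(1/\ell)$ to $\Ex\,G(U)$. It contributes no more than this to $\int Gp$.

The integral of $G$ over the region $|v|\le K^2$ is $O(K^6)$. By \eqref{density}, replacing $p_U$ by $p$ there costs $O(K^{14}w^2)$. Finally,
\[
\int Gp=\int h(v)\,p(0,v)\,dv+O(\delta),
\]
because $\partial_up$ is bounded by a fixed Gaussian. This completes the proof.
\end{proof}

\end{document}
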